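\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Kan}{\mathbb{G}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\idc}{_{\circ}}
\newcommand{\req}{\sim_{\QQ}}

\begin{document}

\title[Gauge groups and power maps]
{Continuous trace $C^*$-algebras, gauge groups and power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continuous trace $C^*$-algebra, gauge group, section space,
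mapping telescope, rationalization}
\subjclass[2020]{46L85, 55P62, 55P45, 54C35}

\begin{abstract}
Klein, Schochet and Smith showed that, for a matrix bundle over a compact
metric space, the rational $H$-type of the group of unitary sections does
not depend on the bundle. We give a short proof of this theorem and of its
companions for gauge groups and projective gauge groups. The fibre is
rationalized by the telescope of its power maps, and the twisting is removed
by a homomorphism to an abelian group. The base can be any compact Hausdorff
space, and the equivalences obtained are chains of continuous homomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a compact Hausdorff space $X$. A principal $PU_n$-bundle
$\zeta\colon T\to X$ determines a bundle of matrix algebras
$T\times_{PU_n}M_n(\CC)$, whose sections form a unital continuous trace
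$C^*$-algebra $A_\zeta$. For metrizable $X$, Klein, Schochet and Smith
\cite{KSS} computed the rational homotopy type, as an $H$-space, of the
identity component of the unitary group $UA_\zeta$. Our aim is a direct proof
of their theorem and of the other results stated in their introduction.
We keep their lettering.

Some notation is needed. Call a continuous homomorphism of topological groups
a \emph{rational equivalence} if it induces an isomorphism on
$\pi_q\otimes\QQ$ for every $q\ge1$. Write $M\req N$ if the groups $M$ and
$N$ are joined by a finite chain of rational equivalences, pointing in either
direction. This implies that the identity components $M\idc$ and $N\idc$ are
\emph{rationally $H$-equivalent}: there is a homotopy equivalence between
their rationalizations which is an $H$-map.

For a graded rational vector space $V=\bigoplus_{j\ge1}V_j$, let $K(V)$ be the
(weak) product of the Eilenberg-Mac\,Lane spaces $K(V_j,j)$. With its standard
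multiplication it is an abelian topological group. Using \v{C}ech cohomology,
define a second graded vector space $V^X$ by
\[
(V^X)_q\;=\;\bigoplus_{j\ge q}\check H^{j-q}(X;\QQ)\otimes V_j ,
\qquad q\ge 1 .
\]
This is the positive degree part of the space written
$\check H^*(X;\QQ)\,\widetilde\otimes\,V$ in \cite{KSS}. Degree zero
concerns the other path components and is treated in Remark \ref{rem:zero}.

\begin{bigthm}\label{thm:A}
Let $V$ have a basis $s_1,\dots,s_n$ with $s_i$ in degree $2i-1$. Then
$UA_\zeta\req K(V^X)$ for every principal $PU_n$-bundle $\zeta$ over $X$.
In particular, $(UA_\zeta)\idc$ is rationally $H$-equivalent to a product of
rational Eilenberg-Mac\,Lane spaces with the standard multiplication, and
\[
\pi_q(UA_\zeta)\otimes\QQ\;\cong\;\bigoplus_{i=1}^n
\check H^{2i-1-q}(X;\QQ),\qquad q\ge1 .
\]
\end{bigthm}

The remaining statements concern a general group $G$. In each of them, $V$
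stands for $\bigoplus_{j\ge1}\pi_j(G)\otimes\QQ$. We begin with the group
$F(X,G)$ of continuous maps from $X$ to $G$.

\begin{bigthm}\label{thm:B}
If a connected topological group $G$ is homotopy equivalent to a finite CW
complex, then $F(X,G)\req K(V^X)$.
\end{bigthm}

\begin{bigadd}\label{add:C}
If $G$ is a connected group-like $H$-space of CW type, then
$\pi_q(F(X,G))\otimes\QQ\cong (V^X)_q$ for $q\ge1$. If $G$ is also rationally
homotopy commutative, then $F(X,G)\idc$ is rationally $H$-equivalent to
$K(V^X)$.
\end{bigadd}

For finite complexes $X$ these statements rest on work of Thom \cite{Thom}
and of Hilton, Mislin and Roitberg \cite{HMR}; see \cite[\S4]{LPSS}.

Next let $\zeta\colon T\to X$ be a principal $G$-bundle. Its \emph{gauge
group} $\GG(\zeta)$ consists of the sections of $T\times_G G\to X$, where
$G$ acts on the fibre by conjugation.

\begin{bigthm}\label{thm:D}
For $G$ as in Theorem \ref{thm:B} and any principal $G$-bundle $\zeta$ over $X$,
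\[
\GG(\zeta)\;\req\;F(X,G)\;\req\;K(V^X).
\]
In particular, $\GG(\zeta)\idc$ is rationally homotopy commutative.
\end{bigthm}

\begin{bigadd}\label{add:E}
The same conclusion holds for every topological group $G$ of CW type,
connected or not, for which $BG$ is rationally a group-like $H$-space.
\end{bigadd}

The underlying phenomenon was found by Crabb and Sutherland
\cite[prop.\ 2.2]{CS}: the universal adjoint bundle becomes trivial after
fibrewise rationalization. See also \cite{LS} and \cite[\S7]{Tsu}. Over a
finite complex, the rational homotopy groups of $\GG(\zeta)$ were also
computed by F\'elix and Oprea \cite{FO}.

Conjugation factors through $PG=G/Z(G)$, the quotient of $G$ by its center.
So a principal $PG$-bundle $\zeta\colon T\to X$ has a \emph{projective gauge
group} $\PP(\zeta)$, consisting of the sections of $T\times_{PG}G\to X$.

\begin{bigthm}\label{thm:F}
For a compact connected Lie group $G$ and any principal $PG$-bundle $\zeta$
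over $X$,
\[
\PP(\zeta)\;\req\;F(X,G)\;\req\;K(V^X).
\]
\end{bigthm}

The proofs in \cite{KSS} have three stages. Finite complexes are handled
first, through the identification of $\GG(\zeta)$ with a loop space of
$F(X,BG)$ and the localization theory of nilpotent function spaces. Then $X$
is written as an inverse limit of finite complexes, and homotopy groups of
section spaces are shown to be continuous under such limits. Finally, the
$H$-type is recovered from the Samelson Lie algebra. The later treatment by
Schochet and Smith \cite{SS} relies on the same continuity theorem, combined
with M{\o}ller's localization theorem for section spaces and with Sullivan
models.

We replace these three stages by one observation, Proposition \ref{pro:key}:
\emph{an equivariant rational equivalence of fibres induces a rational
equivalence of groups of sections.} The reason is that a group is
rationalized by the telescope of its power maps. This telescope is respected
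by all automorphisms, and a compact family of sections meets only a finite
part of it. We apply the observation to homomorphisms
\[
G\longleftarrow L\longrightarrow K(V)
\qquad\text{and}\qquad
G\longrightarrow PG\times G/[G,G],
\]
where $L$ is a Kan loop group homotopy equivalent to $G$. A homomorphism to
an abelian group is invariant under conjugation, and so the bundle
disappears. Since every map is a homomorphism, the multiplication needs no
separate argument.

Localization by telescopes is a classical idea (compare \cite{MNT,Su}), and
the construction of $L$ is due to Kan \cite{Kan}. Our homomorphism
$L\to K(V)$ can be regarded as a strict form of the Crabb-Sutherland
trivialization. What we contribute is the use of these devices to work
directly over $X$. No result of \cite{KSS} or \cite{SS} is used.

Section \ref{sec:conv} fixes conventions and lists the classical theorems we
quote. Section \ref{sec:sections} contains the telescope argument. Section
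\ref{sec:groups} constructs $L$ and computes $F(X,K(V))$. The theorems above
are deduced in Section \ref{sec:proofs}.

\section{Conventions}\label{sec:conv}

Spaces, products and function spaces are compactly generated. Structure
groups and fibres are assumed to be of CW type, with nondegenerate basepoint.
Bundles are locally trivial, so those over $X$ are numerable. The
rationalization of a connected $H$-space means that of a CW approximation,
which is the usual notion for spaces of CW type. By Whitehead's theorem, an
$H$-map of connected $H$-spaces which is an isomorphism on rational homotopy
groups is a rational $H$-equivalence.

\subsection*{Eilenberg-Mac\,Lane spaces}
Regard $V$ as a chain complex with zero differential. Let $K_\bullet(V)$ be
the simplicial vector space attached to it by the Dold-Kan correspondence,
and put $K(V)=|K_\bullet(V)|$. We use two standard properties.
\begin{itemize}
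\item[(K1)] For a connected CW complex or simplicial set $Y$, based homotopy
classes of maps to $K(V)$, respectively $K_\bullet(V)$, correspond additively
to graded linear maps $r\colon\widetilde H_*(Y;\QQ)\to V$. The map induced on
homotopy groups is the Hurewicz map followed by $r$.
\item[(K2)] For a simplicial rational vector space $E$, there is a
homomorphism $K_\bullet(\bigoplus_{q\ge1}\pi_qE)\to E$ inducing the identity on
$\pi_q$ for $q\ge1$. (Choose cycles representing a basis of the homology of
the normalized chain complex.)
\end{itemize}

\subsection*{Classical results}

\begin{Pro}[Dold {\cite[thms.\ 3.3, 7.5]{Dold}}]\label{pro:dold}
\textup{(a)} A map over $B$ is a fibre homotopy equivalence if it is one over
each member of a numerable cover of $B$.
\textup{(b)} A numerable principal bundle is universal if and only if its
total space is contractible.
\end{Pro}

\begin{Pro}[Kan \cite{Kan}; see {\cite[ch.\ V]{GJ}}]\label{pro:kan}
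The classifying complex functor $\Wbar$, from simplicial groups to simplicial
sets with one vertex, has a left adjoint $\Kan$. The unit and counit of the
adjunction are weak equivalences. There are natural isomorphisms
$\pi_{q+1}\Wbar E\cong\pi_qE$, and $\Wbar\Sing G$ is a model for $BG$.
\end{Pro}

\begin{Pro}[Hopf, Borel \cite{Bor}]\label{pro:borel}
If $G$ is a connected topological group with the homotopy type of a finite
complex, then $H^*(BG;\QQ)$ is a polynomial algebra on finitely many
generators of even degree.
\end{Pro}

\begin{Pro}[Milnor-Moore {\cite[Appendix]{MM}}]\label{pro:MM}
If $Y$ is a connected homotopy associative $H$-space, then the Hurewicz map
identifies $H_*(Y;\QQ)$ with the enveloping algebra of the Samelson Lie algebra
$\pi_*(Y)\otimes\QQ$. In particular, the rational Hurewicz map is injective.
\end{Pro}

\begin{Pro}[Huber \cite{Hub}]\label{pro:huber}
For $m\ge0$ there is an isomorphism of groups
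$[X,K(\QQ,m)]\cong\check H^m(X;\QQ)$.
\end{Pro}

The last result serves only to express the answer in terms of \v{C}ech
cohomology. It plays no part in proving independence of the bundle.

\section{Section spaces}\label{sec:sections}

Fix a topological group $S$ and a principal $S$-bundle $T\to X$. For an
$S$-space $Y$, write $\Gamma(Y)$ for the space of sections of
$T\times_SY\to X$. If the action is trivial, then $\Gamma(Y)=F(X,Y)$.

\begin{Lem}\label{lem:dold}
\textup{(a)} If an $S$-map $f\colon Y\to Z$ is a homotopy equivalence of the
underlying spaces, then $\Gamma(f)$ is a homotopy equivalence.

\textup{(b)} If a homomorphism $\rho\colon L\to G$ is a homotopy equivalence,
then every principal $G$-bundle over $X$ has the form $T'\times_LG$ for some
principal $L$-bundle $T'$.
\end{Lem}

\begin{proof}
(a) Over a trivializing open set $U$, the map $T\times_SY\to T\times_SZ$ is
$\mathrm{id}_U\times f$. By Proposition \ref{pro:dold}(a) it is a fibre
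homotopy equivalence. Now take sections.

(b) Let $EL\to BL$ be a universal numerable $L$-bundle, and let $L$ act on $L$
and $G$ by left translation. The argument of (a) shows that
$EL=EL\times_LL\to EL\times_LG$ is a homotopy equivalence. Hence the principal
$G$-bundle $EL\times_LG\to BL$ is universal, by Proposition \ref{pro:dold}(b).
Every pullback of it has the required form.
\end{proof}

\subsection*{The telescope}
Let $Y$ be either a topological group on which $S$ acts by automorphisms, or
an $H$-space with trivial action. In both cases pointwise multiplication makes
$\Gamma(Y)$ an $H$-space, and the power maps $y\mapsto y^k=y^{k-1}\cdot y$ are
based $S$-maps. Their mapping telescope is the $S$-space
\[
Y_\infty\;=\;\Big(\coprod_{k\ge1}Y\times[k,k+1]\Big)\Big/\!\sim\,,
\]
where, for $k\ge2$, the point $(y,k)$ at the end of one cylinder is glued to
the point $(y^k,k)$ at the start of the next. We identify $Y$ with
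$Y\times\{1\}$. If $Y$ is connected and of CW type, so is $Y_\infty$.

\begin{Lem}\label{lem:tel}
For $q\ge1$, the inclusion $Y\subset Y_\infty$ induces an isomorphism
\[
\pi_q\Gamma(Y)\otimes\QQ\;\cong\;\pi_q\Gamma(Y_\infty).
\]
\end{Lem}

\begin{proof}
The second coordinate is an $S$-invariant continuous function
$h\colon Y_\infty\to[1,\infty)$, so it defines a height function on
$T\times_SY_\infty$. Put $Y_k=h^{-1}[1,k]$. A map from a compact space $P$ to
$\Gamma(Y_\infty)$ is a map $P\times X\to T\times_SY_\infty$ over $X$. As
$P\times X$ is compact, the height is bounded on its image, so the map factors
through some $\Gamma(Y_k)$. Applying this to spheres and to homotopies gives
\[
\pi_q\Gamma(Y_\infty)\;=\;\varinjlim_k\,\pi_q\Gamma(Y_k).
\]

Sliding along the cylinders is an equivariant deformation retraction of $Y_k$
onto the copy $h^{-1}(k)$ of $Y$. Thus
$\pi_q\Gamma(Y_k)\cong\pi_q\Gamma(Y)$, with basepoints moved along the
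$S$-fixed ray $\{e\}\times[1,\infty)$. Under these identifications the
inclusion $Y_{k-1}\subset Y_k$ induces the same map as the $k$-th power map of
the $H$-space $\Gamma(Y)$, namely multiplication by $k$. The direct limit of
\[
\pi_q\Gamma(Y)\xrightarrow{\ 2\ }\pi_q\Gamma(Y)\xrightarrow{\ 3\ }
\pi_q\Gamma(Y)\xrightarrow{\ 4\ }\cdots
\]
is $\pi_q\Gamma(Y)\otimes\QQ$.
\end{proof}

\begin{Pro}\label{pro:key}
Let $S$ act by automorphisms on topological groups $M$ and $N$ of CW type.
If $f\colon M\to N$ is an equivariant rational equivalence, then
$\Gamma(f)\colon\Gamma(M)\to\Gamma(N)$ is a rational equivalence.
\end{Pro}

\begin{proof}
A section in $\Gamma(M)\idc$ takes its values in $T\times_SM\idc$, and
likewise for $N$. So we may assume that $M$ and $N$ are connected.
Being a homomorphism, $f$ commutes with the power maps and extends to an
$S$-map $f_\infty\colon M_\infty\to N_\infty$. By Lemma \ref{lem:tel} for a
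one-point base, $\pi_q(f_\infty)=\pi_q(f)\otimes\QQ$. Hence $f_\infty$ is a
homotopy equivalence, by Whitehead's theorem. So is $\Gamma(f_\infty)$, by
Lemma \ref{lem:dold}(a). By Lemma \ref{lem:tel} for the base $X$, the
isomorphism $\pi_q\Gamma(f_\infty)$ is $\pi_q\Gamma(f)\otimes\QQ$.
\end{proof}

\section{Abelian models for topological groups}\label{sec:groups}

\begin{Def}
A topological group $G$ of CW type is \emph{admissible} if the Hurewicz map
$\pi_j(BG)\otimes\QQ\to H_j(BG;\QQ)$ is injective for every $j\ge2$.
\end{Def}

The groups of Addendum \ref{add:E} are admissible by Proposition
\ref{pro:MM}. They include the groups of Theorem \ref{thm:B}. Indeed, the
generators in Proposition \ref{pro:borel} define a map
$BG\to\prod_iK(\QQ,2d_i)$ of simply connected spaces which is an isomorphism
on rational cohomology, and hence is a rationalization.

\begin{Pro}\label{pro:model}
Let $G$ be admissible and $V=\bigoplus_{j\ge1}\pi_j(G)\otimes\QQ$. There are a
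topological group $L$, which is a CW complex, and homomorphisms
\[
G\xleftarrow{\ \rho\ }L\xrightarrow{\ \varphi\ }K(V)
\]
such that $\rho$ is a homotopy equivalence and $\varphi$ is a rational
equivalence.
\end{Pro}

\begin{proof}
Put $B=\Wbar\Sing G$ and $L=|\Kan B|$. Let $\rho$ be the composite
$|\Kan\Wbar\Sing G|\to|\Sing G|\to G$ of the two counits. It is a homomorphism
and a weak equivalence, hence a homotopy equivalence.

Since $G$ is admissible, we can choose linear left inverses
\[
H_j(B;\QQ)\longrightarrow\pi_j(B)\otimes\QQ=V_{j-1},\qquad j\ge2,
\]
of the Hurewicz maps. The simplicial vector space $\Wbar K_\bullet(V)$ has
$\pi_j=V_{j-1}$. By (K1) and (K2), our choices give a map
$c\colon B\to\Wbar K_\bullet(V)$ which is an isomorphism on $\pi_j\otimes\QQ$
for $j\ge2$. Its adjoint is a homomorphism $c'\colon\Kan B\to K_\bullet(V)$,
and $c$ is the composite of $\Wbar c'$ with the weak equivalence
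$B\to\Wbar\Kan B$. So $c'$ is an isomorphism on $\pi_q\otimes\QQ$ for $q\ge1$.
Take $\varphi=|c'|$.
\end{proof}

\begin{Pro}\label{pro:abelian}
For any $V$, there is a homomorphism $K(V^X)\to F(X,K(V))$ which is an
isomorphism on $\pi_q$ for all $q\ge1$.
\end{Pro}

\begin{proof}
The space $\Omega^qK(\QQ,m)$ is of CW type \cite{Mil}. It is therefore a
$K(\QQ,m-q)$ for $q\le m$, and is contractible for $q>m$. By Proposition
\ref{pro:huber},
\[
\pi_qF(X,K(\QQ,m))=[X,\Omega^qK(\QQ,m)]\cong\check H^{m-q}(X;\QQ).
\]
Choose a homogeneous basis of $V$, with degrees $m_i$. The complex $K(V)$ is
the union of the finite products of the $K(\QQ,m_i)$, and each compact subset
lies in one such product. Since $X$ is compact, it follows that
\[
\pi_qF(X,K(V))\;\cong\;\bigoplus_i\check H^{m_i-q}(X;\QQ)\;\cong\;(V^X)_q .
\]
Apply (K2) to the simplicial vector space $\Sing F(X,K(V))$, and take the
adjoint of the resulting homomorphism.
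\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorems \ref{thm:B} and \ref{thm:D} and of
Addendum \ref{add:E}]
In each case $G$ is admissible, so we have $L$, $\rho$ and $\varphi$ as in
Proposition \ref{pro:model}. By Lemma \ref{lem:dold}(b), the total space of
$\zeta$ is $T'\times_LG$ for a principal $L$-bundle $T'$. Let $L$ act on itself
by conjugation, on $G$ by conjugation through $\rho$, and trivially on $K(V)$.
Then $\rho$ is equivariant, and so is $\varphi$, because $K(V)$ is abelian.
Form sections with respect to $T'$. Propositions \ref{pro:key} and
\ref{pro:abelian} give rational equivalences
\[
\GG(\zeta)=\Gamma(G)\longleftarrow\Gamma(L)\longrightarrow
\Gamma(K(V))=F(X,K(V))\longleftarrow K(V^X).
\]
Thus $\GG(\zeta)\req K(V^X)$ for every $\zeta$. The gauge group of the trivial
bundle is $F(X,G)$, so also $F(X,G)\req K(V^X)$.
\end{proof}

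\begin{proof}[\bf Proof of Theorem \ref{thm:F}]
Let $C$ be the torus $G/[G,G]$, and let $f\colon G\to PG\times C$ be the pair of
quotient maps. The Lie algebra of $G$ is the direct sum of its center and its
commutator subalgebra, so $f$ is an isomorphism on Lie algebras. As the groups
are compact and connected, $f$ is a finite covering, and therefore a rational
equivalence. It is $PG$-equivariant for the conjugation actions on $G$ and $PG$
and the trivial action on $C$.

Apply Proposition \ref{pro:key} to $f$, once for $\zeta$ and once for the
trivial bundle. Together with Theorem \ref{thm:D} for the group $PG$, this gives
\[
\PP(\zeta)\;\req\;\GG(\zeta)\times F(X,C)\;\req\;F(X,PG)\times F(X,C)
\;\req\;F(X,G).
\]
Theorem \ref{thm:B} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:A}]
An element of $A_\zeta$ is unitary exactly when all its values are unitary, and
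the norm topology is the compact-open topology. So $UA_\zeta$ is the group
$\PP(\zeta)$ for $G=U_n$. The space $\pi_*(U_n)\otimes\QQ$ has one basis element
in each of the degrees $1,3,\dots,2n-1$. Now apply Theorem \ref{thm:F}.
\end{proof}

\begin{proof}[\bf Proof of Addendum \ref{add:C}]
By Proposition \ref{pro:MM}, the Hurewicz map has a linear left inverse
$r\colon\widetilde H_*(G;\QQ)\to V$. By (K1), $r$ defines a rationalization
$\ell\colon G\to K(V)$. The space $G_\infty$ is simple, since its finite stages
are, and so the inclusion $G\subset G_\infty$ is another rationalization by
Lemma \ref{lem:tel} for a one-point base. By uniqueness of rationalization
\cite{HMR}, $\ell$ is homotopic to this inclusion followed by a homotopy
equivalence. Lemma \ref{lem:tel} for the trivial bundle over $X$ now shows that
\[
\ell_*\colon F(X,G)\longrightarrow F(X,K(V))
\]
is an isomorphism on $\pi_q\otimes\QQ$ for $q\ge1$. The first assertion follows
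from Proposition \ref{pro:abelian}.

If $G$ is rationally homotopy commutative, then $H_*(G;\QQ)$ is the free graded
commutative algebra on $V$, by Proposition \ref{pro:MM}. We may then choose $r$
to vanish on products of classes of positive degree. The two maps
$(x,y)\mapsto\ell(xy)$ and $(x,y)\mapsto\ell(x)+\ell(y)$ correspond under (K1)
to the same linear map $\widetilde H_*(G\times G;\QQ)\to V$, so they are
homotopic. Thus $\ell$ and $\ell_*$ are $H$-maps, and Proposition
\ref{pro:abelian} gives the second assertion.
\end{proof}

\begin{Rem}\label{rem:zero}
The degree zero part of $\check H^*(X;\QQ)\,\widetilde\otimes\,V$ need not
vanish (take $X=S^1$ and $G=U_1$), so it cannot be a homotopy group of an
identity component. It describes the set of all components instead. For a group
$\pi$, let $R(\pi)$ be the direct limit of the sequence of maps of sets
$x\mapsto x^k$, $k=2,3,\dots$, on $\pi$. This is $\pi\otimes\QQ$ when $\pi$ is
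abelian. The proof of Lemma \ref{lem:tel} gives
$\pi_0\Gamma(Y_\infty)=R(\pi_0\Gamma(Y))$ for a group $Y$. So for connected $M$
and $N$, the map in Proposition \ref{pro:key} is also bijective on $R(\pi_0)$.
Following the chains above as far as $F(X,K(V))$, we obtain a bijection
\[
R(\pi_0\,UA_\zeta)\;\cong\;\bigoplus_{i=1}^n\check H^{2i-1}(X;\QQ),
\]
and similarly for the other section groups with connected fibre.
\end{Rem}

\begin{Rem}
For $G=U_n$, the map $f$ in the proof of Theorem \ref{thm:F} is
$u\mapsto([u],\det u)$. The argument in \cite[\S4]{KSS} (arXiv version) goes in
the opposite direction: it calls for a connected finite cover of $G$ which is
the product of its center and its projectivization. Such a cover need not
exist, as $G=SU_2$ shows. Using a quotient of $G$ avoids this difficulty.
\end{Rem}

\end{document}
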